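\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\title[Pure injective resolutions and dichotomial spheres]{Pure minimal injective resolutions for posets and dichotomial spheres}
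\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gottesman, Kl\'asz, Kleinau and Marczinzik determined the distributive lattices whose incidence algebra has a pure minimal injective coresolution, and asked for a classification of all posets with this property. We solve this problem for the posets whose maximum is the join of the atoms: the pure ones are the homology spheres in which every face has a complementary face and non-empty intersections of two faces are acyclic. Their incidence algebras are diagonal Auslander regular, Koszul self-dual and fractionally Calabi--Yau. By a theorem of Melikhov, the examples of global dimension five correspond to the Kuratowski graphs $K_5$ and $K_{3,3}$, and those of global dimension six to six graphs of the Petersen family. We show that the number of examples grows doubly exponentially with the global dimension. We also list all posets with two atoms that are pure on both sides.
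\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Bass \cite{B}, the $i$-th term in the minimal injective coresolution of a commutative Gorenstein ring collects the primes of height $i$. Ajitabh, Smith and Zhang \cite{ASZ,ASZ2} studied the non-commutative rings that behave in the same way. A noetherian Iwanaga-Gorenstein ring $A$ with minimal injective coresolution
$$0\to A\to I^0\to I^1\to\cdots\to I^d\to 0$$
has a \emph{pure minimal injective coresolution} if all non-zero finitely generated submodules of $I^i$ have grade $i$. Here $\grade M$ is the least $i$ with $\Ext^i_A(M,A)\neq0$. For short, we then call $A$ \emph{pure}, and \emph{two-sided pure} if $A^{op}$ is pure as well. We fix a field $K$ and use the same words for a finite poset $\PP$ when they apply to its incidence algebra $K\PP$.

Incidence algebras of distributive lattices are Auslander regular \cite{IM}. Gottesman, Kl\'asz, Kleinau and Marczinzik \cite{GKKM} proved that the pure ones come from rooted forests, and the two-sided pure ones from products of chains. By computer they found one pure poset that is not a lattice, and they asked for a classification of all pure posets \cite[Problem 3.9]{GKKM}.

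Pure Auslander regular algebras are \emph{diagonal} in the sense of Iyama \cite{I}: all indecomposable summands of $I^i$ have projective dimension $i$. Even this wider class is poorly understood. It is pointed out in \cite{KKMM} that distributive lattices are the only known large source of examples beyond global dimension two; see also \cite{WHL}.

A connected pure poset has a minimum $\hat0$ and a maximum $\hat1$ (Lemma \ref{bounded}). We call a bounded poset \emph{atomic} if $\hat1$ is the only common upper bound of the atoms. An atomic distributive lattice is Boolean, so the results of \cite{GKKM} give a single pure atomic poset in each global dimension. We show that the full answer is much larger and is of a topological nature.

A bounded graded poset with rank function $\rho$ is \emph{Gorenstein$^*$} if every open interval $(x,y)$ has the $K$-homology of a sphere of dimension $\rho(y)-\rho(x)-2$. Its rank is $\rho(\hat1)$.

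\begin{definition}\label{defdich}
A \emph{dichotomial sphere} is a family $\PP$ of subsets of a finite set $V$, ordered by inclusion, such that
\begin{enumerate}
\item $\PP$ contains $\emptyset$ and all singletons,
\item $x\in\PP$ implies $\bar x:=V\setminus x\in\PP$,
\item $\PP$ is Gorenstein$^*$.
\end{enumerate}
It has \emph{acyclic intersections} if the poset $(\hat0,x]\cap(\hat0,y]$ is $K$-acyclic whenever $x\cap y\neq\emptyset$. The elements of rank one and two form the \emph{graph} of $\PP$.
\end{definition}

This is a homological version of the dichotomial cell complexes, which Melikhov \cite{Me} introduced to explain the forbidden minors for planar and linkless embeddings of graphs. Our main result is the following. Auslander regularity is part of its conclusion and is not assumed.

\begin{theorem}[Theorem \ref{atomic}]\label{main}
An atomic poset $\PP$ is pure if and only if it is isomorphic to a dichotomial sphere with acyclic intersections. In this case, if $d$ is the rank of $\PP$, then:
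\begin{enumerate}
\item $K\PP$ is two-sided pure and diagonal Auslander regular of global dimension $d$, and its Auslander--Reiten bijection is $x\mapsto\bar x$.
\item $K\PP$ is Koszul and isomorphic to its Yoneda algebra.
\item The Serre functor $\nu$ of $D^b(K\PP)$ satisfies $\nu^3\cong[d]$.
\end{enumerate}
\end{theorem}

For Boolean lattices, (3) goes back to Yanagawa \cite{Y}. In rank at most six we prove that intersections are automatically acyclic. Melikhov's classification then gives a complete list.

\begin{corollary}[Corollary \ref{small}]
Pure atomic posets of global dimension at most four are Boolean lattices. There are exactly two in global dimension five, with graphs $K_5$ and $K_{3,3}$. There are exactly six in global dimension six, and their graphs are six of the seven graphs of the Petersen family.
\end{corollary}

Our second main result shows that such lists soon become enormous. It provides a large new class of diagonal Auslander regular algebras.

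\begin{theorem}[Theorem \ref{many}]
For every $k\geq3$ there are at least $2^{\frac12\binom{2k}{k}}/(2k)!$ pairwise non-isomorphic two-sided pure posets of global dimension $d=2k+2$ with $2^d$ elements, none of which is a lattice.
\end{theorem}

For instance, there are more than $850000$ two-sided pure posets with $1024$ elements, whereas only $42$ distributive lattices of that size are two-sided pure. As a by-product, the face poset of every Alexander self-dual simplicial complex is fractionally Calabi--Yau (Corollary \ref{halves}). Other families of fractionally Calabi--Yau posets can be found in \cite{R,Go,Kl}.

Theorem \ref{main} rests on a result about arbitrary algebras. It gives a positive answer to \cite[Question 3.10]{GKKM} when there are no extensions between simple modules of equal grade.

\begin{theorem}[Theorem \ref{discrete}]
For a finite dimensional algebra $A$ of finite global dimension the following are equivalent:
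\begin{enumerate}
\item $A$ is pure and $\Ext^1_A(S,T)=0$ for all simple modules $S,T$ of equal grade.
\item The Serre functor sends indecomposable injective modules to shifts of simple modules.
\item The Serre functor sends simple modules to shifts of projective modules.
\end{enumerate}
Such an algebra is two-sided pure and Auslander regular.
\end{theorem}

We do not classify all non-atomic pure posets, but we settle the two-sided problem when there are two atoms. Consider the following subposets of $\mathbb Z^2$, where $t\geq1$:
\begin{align*}
\mathcal H_t&=\{0,\dots,t+1\}^2\setminus\{(c,r)\mid 1\leq r\leq c\leq t\},\\
\mathcal E&=\big(\{0,\dots,4\}^2\setminus\{1,2,3\}^2\big)\cup\{(1,3),(3,1)\}.
\end{align*}
The poset $\mathcal H_1$ is the one found in \cite[Example 3.8]{GKKM}.

\begin{theorem}[Theorem \ref{twoatoms}]
A bounded poset with exactly two atoms is two-sided pure if and only if it is isomorphic to a product of two chains, to some $\mathcal H_t$, or to $\mathcal E$.
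\end{theorem}

\section{Preliminaries}
Algebras are basic finite dimensional $K$-algebras of finite global dimension, and modules are finitely generated right modules. We write $P(x)=e_xA$, $I(x)$ and $S(x)$ for the projective, injective and simple module at a vertex $x$, and we put
$$g(x)=\grade S(x).$$
A module $M$ is \emph{perfect} if $\grade M=\pdim M$. Equivalently, $\Ext^i(M,A)$ is non-zero for exactly one $i$. The Serre functor of $D^b(A)$ is the equivalence $\nu=D\RHom(-,A)$, where $D$ is the $K$-dual. We have $\nu P(x)=I(x)$ and $(\nu M)e_z=D\RHom(M,P(z))$.

The algebra $A$ is \emph{Auslander regular} if $\pdim I^i\leq i$ for all $i$. We collect some known facts, which are needed for proofs only in the last section.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Proposition 3.4]{AR} $A$ is Auslander regular if and only if, for all $i$ and all simple $S$, the composition factors of $\Ext^i(S,A)$ have grade at least $i$.
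\item \cite[Theorem 1.1]{KMT} $A$ is Auslander regular if and only if $\pdim I(x)=g(x)$ for all $x$.
\item \cite[Proposition 5.4]{AR} If $A$ is Auslander regular, the last term of the minimal projective resolution of $I(x)$ is an indecomposable module $P(\psi x)$ with $\idim P(\psi x)=\pdim I(x)$. The map $\psi$ is a permutation, the \emph{Auslander--Reiten bijection}.
\item \cite[Theorem 1.2]{GKKM} An Auslander regular algebra is pure if and only if all $S(x)$ and all $I(x)$ are perfect.
\end{enumerate}
\end{theorem}

Posets are finite. Their homology is that of the order complex with coefficients in $K$, and $\HH_{-1}(\emptyset)=K$. For an order ideal or filter $Z$ of $\PP$ let $K_Z$ be the $K\PP$-module with value $K$ on $Z$, identity maps inside $Z$, and value zero elsewhere. With $\up x=\{y\mid y\geq x\}$ and $\dn x=\{y\mid y\leq x\}$ we have $P(x)=K_{\up x}$ and $I(x)=K_{\dn x}$. Thus $\Hom(P(x),P(y))$ is $K$ if $y\leq x$ and zero otherwise.

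\begin{lemma}\label{ext}
Let $\PP$ be a bounded poset.
\begin{enumerate}
\item $\Ext^i(S(x),M)$ depends only on the restriction of $M$ to $\up x$.
\item If $x<y$, then $\Ext^i(S(x),S(y))\cong\HH^{i-2}((x,y))$.
\item Let $x\neq\hat1$. Then $\Ext^i(S(x),P(z))$ vanishes if $z\leq x$, and is isomorphic to $\HH^{i-2}((x,\hat1)\setminus\up z)$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimal projective resolution of $S(x)$ involves only modules $P(y)$ with $y\geq x$, which gives (1). For (2) see \cite{Ci,IZ}. For (3) put $Z=\PP\setminus\up z$. The sequence $0\to P(z)\to I(\hat1)\to K_Z\to0$ gives $\Ext^i(S(x),P(z))\cong\Ext^{i-1}(S(x),K_Z)$, and this vanishes if $x\notin Z$. Let $x\in Z$. The group $\Ext^*(\rad P(x),K_Z)$ is the derived limit of $K_Z$ over $(x,\hat1]$, which is $H^*((x,\hat1]\cap Z)$. Under restriction, $\Hom(P(x),K_Z)=K$ maps onto the constant classes. Hence $\Ext^{i-1}(S(x),K_Z)\cong\HH^{i-2}((x,\hat1]\cap Z)$.
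\end{proof}

We use two standard tools of poset topology, see \cite[Lecture 5]{W}. The first is \emph{Alexander duality}: if $\PP$ is Gorenstein$^*$ and an open interval $(x,y)$ is the disjoint union of subposets $X$ and $Y$, then
\begin{equation}\label{alexander}
\HH^i(Y)\cong\HH_{\rho(y)-\rho(x)-3-i}(X).
\end{equation}
The second is \emph{Quillen's fibre lemma}: an inclusion of posets $X\subseteq Y$ induces an isomorphism in homology if $X\cap\dn y$ is acyclic for all $y\in Y$.

Finally we recall Rognerud's criterion.

\begin{theorem}[{\cite[Theorem 1.2]{R}}]\label{rognerud}
Let $\PP$ be a poset with a minimum. If $\nu^nP(x)\cong P(x)[m]$ for all $x\in\PP$, then $\nu^n\cong[m]$ as functors on $D^b(K\PP)$.
\end{theorem}

\section{Pure algebras and the Serre functor}

\begin{lemma}\label{basic}
Let $A$ be pure.
\begin{enumerate}
\item Every simple module is perfect, and $I(x)$ is a summand of $I^i$ if and only if $i=g(x)$.
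\item The grade of a non-zero module is the minimum of the grades of its composition factors.
\item All composition factors of $I(x)$ have grade at least $g(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Ext^i(S(x),A)\neq0$ if and only if $S(x)$ embeds into $I^i$. By purity this forces $i=g(x)$, which proves (1).

Let $S(x)$ be a composition factor of $M$ whose grade $i$ is minimal. Then every submodule of $M$ has grade at least $i$. Choose a non-zero map $M\to I(x)$, with kernel $M'$ and image $M''$. Purity gives $\Ext^i(M'',A)\neq0$. Since $\Ext^{i-1}(M',A)=0$, this group embeds into $\Ext^i(M,A)$. This proves (2), and (3) is the case $M=I(x)$.
\end{proof}

\begin{corollary}\label{twosided}
A two-sided pure algebra is Auslander regular.
\end{corollary}
\begin{proof}
Let $S$ be simple of grade $i$. As $S$ is perfect and $\RHom(-,A)$ is a duality, the left module $\Ext^i(S,A)$ has grade $i$. Apply Lemma \ref{basic}(2) to $A^{op}$ and use Theorem \ref{known}(1).
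\end{proof}

Write $W^i_z=\Omega^{-i}P(z)$ and $W^i=\bigoplus_zW^i_z$, so that $W^i$ is the kernel of $I^i\to I^{i+1}$. If $\Hom(M,I^{i-1})=0$, then
\begin{equation}\label{homW}
\Ext^i(M,P(z))=\Hom(M,W^i_z).
\end{equation}
When all simple modules are perfect, this applies to every $M$ whose composition factors have grade at least $i$.

Call a vertex $x$ \emph{isolated} if all composition factors of $I(x)/S(x)$ have grade greater than $g(x)$. The next lemma lets us establish the Auslander condition one grade at a time.

\begin{lemma}\label{step}
Let $A$ be pure and let $x$ be an isolated vertex with $g(x)=i$. Suppose that all vertices $y$ with $g(y)<i$ are isolated. Then there is a vertex $z$ such that $I(x)\cong W^i_z$ and $\nu I(x)\cong N[i]$, where $N$ is a non-zero submodule of $I(z)$ all of whose composition factors are $S(z)$.
\end{lemma}
\begin{proof}
Let $y$ be any isolated vertex and $j=g(y)$. The socle of $W^j$ consists of simple modules of grade $j$, so $\Hom(I(y)/S(y),W^j)=0$. Therefore
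\begin{equation}\label{split}
\text{every non-zero map $I(y)\to W^j$ is a split monomorphism.}
\end{equation}
Such a map exists by \eqref{homW} and purity. Hence $I^j\in\operatorname{add}W^j$ for $j<i$. Induction along the sequences $0\to W^j\to I^j\to W^{j+1}\to0$ gives $\pdim I^j\leq j$ for $j<i$ and $\pdim W^i\leq i$.

In particular $\Ext^{j+1}(I^j,A)=0$ for $j<i$, so for every $z$ the connecting maps
$$Ae_z=\Hom(W^0_z,A)\to\Ext^1(W^1_z,A)\to\cdots\to\Ext^i(W^i_z,A)$$
are surjective. Thus $\Ext^i(W^i_z,A)$ is zero or has a simple top. By purity every non-zero summand of $W^i_z$ contributes a non-zero summand to this module. Hence $W^i_z$ is zero or indecomposable.

The module $I(x)$ is a summand of $W^i$, so it is perfect of grade $i$. Let $z$ be any vertex with $\Ext^i(I(x),P(z))\neq0$. By \eqref{homW} and \eqref{split} we have $I(x)\cong W^i_z$. Then $\Ext^i(I(x),A)$ is a non-zero quotient of $Ae_z$, and this determines $z$. So $N=D\Ext^i(I(x),A)$ is a submodule of $I(z)$ supported at $z$ only.
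\end{proof}

\begin{theorem}\label{discrete}
Let $A$ be a connected algebra of global dimension $d$. The following are equivalent:
\begin{enumerate}
\item $A$ is pure and $\Ext^1(S(x),S(y))=0$ whenever $g(x)=g(y)$.
\item Each $\nu I(x)$ is a shift of a simple module.
\item Each $\nu S(x)$ is a shift of a projective module.
\end{enumerate}
In this case $A$ is two-sided pure, diagonal Auslander regular on both sides, Koszul and isomorphic to its Yoneda algebra. Its Auslander--Reiten bijection $\psi$ satisfies
\begin{equation}\label{cycle}
\nu I(x)\cong S(\psi x)[g(x)],\qquad \nu S(x)\cong P(\psi x)[g(x)],\qquad \nu^3P(x)\cong P(\psi^2x)[d].
\end{equation}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: By Lemma \ref{basic}(3), $\Ext^1(S(y),S(x))\neq0$ implies $g(y)>g(x)$. Every composition factor of $I(x)/S(x)$ is linked to $S(x)$ by a non-empty chain of such extensions. So all vertices are isolated, and in Lemma \ref{step} we get $N=S(z)$.

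$(2)\Rightarrow(3)$: Write $\nu I(x)\cong S(\psi x)[n_x]$. Since $\nu$ is an equivalence, $\psi$ is a permutation. The complex
$$\RHom(\nu S(x),S(\psi y)[n_y])\cong\RHom(S(x),I(y))$$
vanishes for $y\neq x$ and is concentrated in degree zero for $y=x$. So the minimal complex of projectives representing $\nu S(x)$ is a direct sum of copies of $P(\psi x)[n_x]$. It is indecomposable, and hence $\nu S(x)\cong P(\psi x)[n_x]$. It follows that $S(x)$ is perfect and $n_x=g(x)$.

$(3)\Rightarrow(2)$: By counting, (3) says that $\nu^{-1}$ sends every indecomposable projective to a shift of a simple module. Under $D$ this is condition (2) for $A^{op}$. It implies (3) for $A^{op}$, which is (2) for $A$. This also shows that the conditions are left-right symmetric.

$(2)\Rightarrow(1)$: We have already obtained the first two formulas in \eqref{cycle}. The second one gives
\begin{equation}\label{yoneda}
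\Ext^i(S(x),S(y))\cong\begin{cases}\Hom(P(\psi x),P(\psi y))&\text{if }i=g(x)-g(y),\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence $\Ext^1(S(x),S(y))\neq0$ implies $g(x)=g(y)+1$, and all vertices are isolated. As the simple modules are perfect, $I^i$ is a sum of modules $I(x)$ with $g(x)=i$. Each of them has $\Ext^i(I(x),A)\neq0$, and so embeds into $W^i$ by \eqref{homW} and the argument for \eqref{split}. A non-zero submodule $X$ of $I^i$ has only composition factors of grade at least $i$, and maps non-trivially to one of these $I(x)$. Therefore $\grade X\geq i$ and $\Ext^i(X,A)=\Hom(X,W^i)\neq0$. Thus $A$ is pure.

Now assume that the conditions hold. By \eqref{cycle} we have $\pdim I(x)=g(x)$, and the minimal projective resolution of $I(x)$ ends in $P(\psi x)$. So $A$ is diagonal Auslander regular with Auslander--Reiten bijection $\psi$. The statements on the other side follow by symmetry. Give $e_xAe_y$ the degree $g(x)-g(y)$. This is a non-negative grading with semisimple degree zero part, and it is Koszul by \eqref{yoneda}. The isomorphisms \eqref{yoneda} are induced by an equivalence, so they identify the Yoneda algebra with $\operatorname{End}(\bigoplus_xP(\psi x))\cong A$.

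Finally, $\nu^3P(x)\cong P(\psi^2x)[m_x]$ with $m_x=g(x)+g(\psi x)$. If $\Hom(P(x),P(y))\neq0$, then applying $\nu^3$ shows that $m_x=m_y$. Since $A$ is connected, $m_x$ is a constant $m$. A vertex with $g(x)=d$ gives $m\geq d$, and a vertex with $g(x)=0$ gives $m\leq d$.
\end{proof}

\section{Classification of pure atomic posets}
Let $\PP$ be a pure poset. By Lemma \ref{basic} the function $g(x)=\pdim S(x)$ is order-reversing. An element is isolated if and only if it is minimal in its level set $\PP_i=\{x\mid g(x)=i\}$.

\begin{lemma}\label{bounded}
A connected pure poset is bounded.
\end{lemma}
\begin{proof}
The set $\PP_0$ consists of the maximal elements, so each $x\in\PP_0$ is isolated. Lemma \ref{step} gives $I(x)\cong P(z)$ for some $z$. Then $\dn x=\up z$ is both an order ideal and a filter, and hence equals $\PP$.
\end{proof}

The following is the key step in the classification.

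\begin{proposition}\label{antichain}
If $\PP$ is pure and atomic, then every $\PP_i$ is an antichain.
\end{proposition}
\begin{proof}
We have $\PP_0=\{\hat1\}$. Let $i\geq1$ and assume the claim for all smaller indices. Let $x\leq y$, where $x$ is minimal and $y$ is maximal in $\PP_i$. We must show that $x=y$.

Lemma \ref{step} provides an element $z$ with $I(x)\cong W^i_z$ and $\nu I(x)\cong S(z)[i]$. Thus $\nu$ turns the minimal projective resolution of $I(x)$ into the minimal injective coresolution of $S(z)$. The latter involves only modules $I(u)$ with $u\leq z$. An atom $v\not\leq x$ is a minimal element of $\PP\setminus\dn x$, which is the support of the first syzygy of $I(x)$. So $P(v)$ occurs in the resolution of $I(x)$, and $v\leq z$. Every atom therefore lies below $y$ or below $z$. As $\PP$ is atomic, we obtain
$$\up y\cap\up z=\{\hat1\}.$$

Since $\pdim S(y)=i$, there is an element $u$ with $\Ext^i(S(y),S(u))\neq0$. By Lemma \ref{ext}(2) there is a chain $y=u_0<\dots<u_i=u$. The function $g$ decreases strictly along this chain, by the choice of $y$ and the induction hypothesis. Hence $u=\hat1$. The modules $P(z)$ and $S(\hat1)$ have the same restriction to $\up y$, so
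$$\Hom(S(y),I(x))\cong\Hom(S(y),W^i_z)=\Ext^i(S(y),P(z))\cong\Ext^i(S(y),S(\hat1))\neq0.$$
Thus $x=y$.
\end{proof}

\begin{lemma}\label{acyclic}
A dichotomial sphere $\PP$ of rank $d$ has acyclic intersections if and only if all simple $K\PP$-modules are perfect. In this case $\nu S(x)\cong P(\bar x)[d-\rho(x)]$.
\end{lemma}
\begin{proof}
Put $r=d-\rho(x)$. By Lemma \ref{ext}(2), $S(x)$ has projective dimension $r$, and its minimal projective resolution ends in a single copy of $P(\hat1)$. We claim that
$$\Ext^i(S(x),P(z))\cong\HH_{r-1-i}\big([x,\hat1)\cap[z,\hat1)\big).$$
For $z\not\leq x$ this follows from Lemma \ref{ext}(3) and \eqref{alexander}. For $z\leq x<\hat1$ both sides vanish, and for $x=\hat1$ both sides are $K$ for $i=0$ and zero otherwise.

Complementation identifies $[x,\hat1)\cap[z,\hat1)$ with the opposite of $(\hat0,\bar x]\cap(\hat0,\bar z]$. So $S(x)$ is perfect if and only if this poset is empty or acyclic for every $z$. This proves the equivalence. The poset is empty exactly when $\bar x\leq z$. If $S(x)$ is perfect, then $\nu S(x)[-r]$ is therefore a submodule of $\nu P(\hat1)=K_\PP$ with support $\up\bar x$, and so equals $P(\bar x)$.
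\end{proof}

\begin{theorem}\label{atomic}
For a connected poset $\PP$ the following are equivalent:
\begin{enumerate}
\item $\PP$ is pure and atomic.
\item $\PP$ is pure and Gorenstein$^*$.
\item $K\PP$ satisfies the conditions of Theorem \ref{discrete}.
\item $\PP$ is isomorphic to a dichotomial sphere with acyclic intersections.
\end{enumerate}
In this case all the assertions of Theorem \ref{main} hold.
\end{theorem}
\begin{proof}
Condition (3) says that $\PP$ is pure and that all $\PP_i$ are antichains. So $(1)\Rightarrow(3)$ is Proposition \ref{antichain}. For $(2)\Rightarrow(3)$ note that $g(x)=\pdim S(x)=\rho(\hat1)-\rho(x)$.

$(3)\Rightarrow(4)$: The poset is bounded by Lemma \ref{bounded}. If $\psi y\leq\psi x$, then $\Ext^*(S(x),S(y))\neq0$ by \eqref{yoneda}, and so $x\leq y$. Thus $\psi^{-1}$ is an order-reversing bijection of a finite poset to itself, and hence an anti-automorphism. Now \eqref{yoneda} says that for all $x\leq y$ the space $\Ext^*(S(x),S(y))$ is one-dimensional and lies in degree $g(x)-g(y)$. For a cover relation this degree is one. By Lemma \ref{ext}(2), $\PP$ is Gorenstein$^*$ with rank function $\rho=d-g$, where $d$ is the global dimension. Moreover $g(\psi y)=d-g(y)$.

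The minimal elements of $\PP\setminus\dn y$ are the elements $z$ with $\Ext^1(I(y),S(z))\neq0$. Applying $\nu$ and using \eqref{cycle} gives
$$\Ext^1(I(y),S(z))\cong\Ext^{g(z)+1-g(y)}(S(\psi y),P(\psi z)).$$
Since $\nu S(\psi y)\cong P(\psi^2y)[d-g(y)]$, this is non-zero if and only if $g(z)=d-1$ and $\psi^2y\leq\psi z$. In other words,
\begin{center}
the minimal elements of $\PP\setminus\dn y$ are exactly the atoms below $\psi y$.
\end{center}
This has two consequences. First, if $x\not\leq y$, then some atom lies below $x$ and not below $y$. So we may identify each element with the set of atoms below it, and the order becomes inclusion. Second, $\psi y=\bar y$. Hence $\PP$ is a dichotomial sphere. It has acyclic intersections by Lemma \ref{acyclic}.

Finally, (4) implies (3) by Lemma \ref{acyclic}, and (3) and (4) together imply (1) and (2). The assertions of Theorem \ref{main} follow from Theorem \ref{discrete}, the identity $\psi^2=\mathrm{id}$ and Theorem \ref{rognerud}.
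\end{proof}

In small rank the condition on intersections can be dropped.

\begin{proposition}\label{automatic}
A dichotomial sphere of rank $d\leq6$ has acyclic intersections.
\end{proposition}
\begin{proof}
Put $X(x,y)=(\hat0,x]\cap(\hat0,y]$, and call $y$ \emph{good} if $X(x,y)$ is empty or acyclic for all $x$. An element of rank at most two is good, because all its subsets belong to $\PP$.

We claim that the complement of a good element $y$ is good. If $x\subseteq y$ or $x\subseteq\bar y$, then $X(x,\bar y)$ is empty or has a maximum. Otherwise $(\hat0,x)$ is the disjoint union of $X(x,\bar y)$ and $Y=\{x'<x\mid x'\cap y\neq\emptyset\}$. The inclusion $X(x,y)\subseteq Y$ has the acyclic fibres $X(x',y)$, and $X(x,y)$ is acyclic. So $Y$ is acyclic, and by \eqref{alexander} so is $X(x,\bar y)$.

It remains to treat two elements of rank three when $d=6$. Fix $y$ of rank three and put $\chi(x)=\sum_{z\leq x,\,z\leq y}(-1)^{\rho(z)}$. Since the M\"obius function satisfies $\mu(\hat0,z)=(-1)^{\rho(z)}$, this is the negative of the reduced Euler characteristic of $X(x,y)$. The signs $(-1)^{\rho(x)}$ sum to zero over every closed interval with more than one element. Exchanging the order of summation therefore gives
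$$\sum_{x\in\PP}(-1)^{\rho(x)}\chi(x)=0.$$
The terms with $x\leq\bar y$ have $\chi(x)=1$ and cancel among themselves. Among the other terms, $\chi(x)=0$ if $x$ is good or $x=y$. For each remaining $x$ we have $\rho(x)=3$, and $X(x,y)$ is a non-empty proper subcomplex of the polygon $(\hat0,x)$. If it has $k$ components, then $\chi(x)=1-k\leq0$. These numbers sum to zero, so $k=1$ in every case.
\end{proof}

Melikhov \cite{Me} works with finite cell complexes whose cells are PL balls and in which every cell has a unique partner with the complementary set of vertices. He proves that these complexes are spheres. He also proves that there are exactly two of dimension three, with $1$-skeleta $K_5$ and $K_{3,3}$, and exactly six of dimension four, whose $1$-skeleta are all but one of the graphs of the Petersen family.

\begin{corollary}\label{small}
Up to isomorphism, the pure atomic posets of global dimension $d\leq6$ are the Boolean lattices for $d\leq4$, and the face posets (with $\hat0$ and $\hat1$ added) of these two and six complexes for $d=5$ and $d=6$ respectively.
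\end{corollary}
\begin{proof}
By Theorem \ref{atomic} and Proposition \ref{automatic} we have to list the dichotomial spheres of rank $d$. An element of rank $i\leq2$ contains exactly $i$ atoms, and $\rho(\bar x)=d-\rho(x)$. For $d\leq4$ this gives $|V|=d$. Then $\PP$ is Boolean: the only point to check is that for $d=4$ every $2$-subset occurs, which holds because $(\hat0,x)$ is a circle for each $3$-subset $x$.

For $d=5,6$ it suffices to show that $(\hat0,x)$ is a PL sphere for all $x<\hat1$. Every open interval of dimension at most two is a closed manifold with the $K$-homology of a sphere, and hence is a sphere. The remaining case is $d=6$ and $x=V\setminus\{v\}$. Here $(\hat0,x)$ is a closed PL $3$-manifold. Choose an edge $\{u,v\}$ of the graph. Then $(\hat0,x)$ is the disjoint union of $[\{u\},x)$ and $(\hat0,V\setminus\{u,v\}]$, and both order complexes are cones. Their regular neighbourhoods are two balls glued along the boundary, so $(\hat0,x)$ is a $3$-sphere.
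\end{proof}

\section{On the number of pure posets}
A \emph{half} of a dichotomial sphere $\PP$ is an order ideal $\Delta$ that contains exactly one element of each pair $\{x,\bar x\}$. The halves of a Boolean lattice are the Alexander self-dual simplicial complexes.

For $i=1,2$ let $\PP_i$ be a dichotomial sphere of rank $d_i$ on the set $V_i$. Let $\Delta_i$ be a half containing all atoms, and let $U_i=\PP_i\setminus\Delta_i$. Define
$$\PP_1\circ\PP_2=(\Delta_1\times\Delta_2)\cup(U_1\times U_2)\subseteq\PP_1\times\PP_2,$$
viewed as a family of subsets of $V_1\sqcup V_2$. For Boolean lattices, $\Delta_1\times\Delta_2$ is the face poset of a join of self-dual complexes. Such joins are classical in embedding theory \cite{Gr,Sa,Sc}, and their connection with dichotomial complexes is due to Melikhov \cite{Me}. The new point is that the construction preserves purity.

\begin{proposition}\label{glue}
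If $\PP_1$ and $\PP_2$ have acyclic intersections, then $\PP=\PP_1\circ\PP_2$ is a dichotomial sphere of rank $d=d_1+d_2-1$ with acyclic intersections.
\end{proposition}
\begin{proof}
Conditions (1) and (2) of Definition \ref{defdich} are clear. Put $\Delta=\Delta_1\times\Delta_2$ and $U=U_1\times U_2$. Define $\rho=\rho_1+\rho_2$ on $\Delta$ and $\rho=\rho_1+\rho_2-1$ on $U$.

The algebra $A=K\PP$ is a triangular matrix algebra with diagonal entries $B=K\Delta$ and $C=KU$ and bimodule $M=e_\Delta Ae_U$. Let $x\in\Delta$ and let $Y$ be an $A$-module. The exact sequence of $B$-$A$-bimodules $0\to M\to e_\Delta A\to B\to0$ yields a triangle
$$\RHom_A(S(x),Y)\to\RHom_B(S(x),Y|_\Delta)\xrightarrow{\ \theta\ }\RHom_B\big(S(x),\RHom_C(M,Y|_U)\big)\to$$
in which $\theta$ is induced by the structure map of $Y$. The same holds for each $\PP_i$, and we have $B=B_1\otimes B_2$, $C=C_1\otimes C_2$ and $M=M_1\otimes M_2$. If $Y$ is the restriction to $\PP$ of $Y_1\otimes_KY_2$, then $\theta=\theta_1\otimes\theta_2$ by the K\"unneth formula.

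For such a module $Y$ and any $x=(x_1,x_2)\in\PP$, write $R=\RHom(S(x),Y)$ and $R_i=\RHom(S(x_i),Y_i)$. We obtain:
\begin{enumerate}
\item[(a)] If $x\in U$, then $R\cong R_1\otimes R_2$, because $R$ can be computed over $C$.
\item[(b)] If $x\in\Delta$ and each $Y_i$ is supported on $\Delta_i$, then $R\cong R_1\otimes R_2$.
\item[(c)] If $x\in\Delta$ and each $Y_i$ is supported on $U_i$, then $R\cong(R_1\otimes R_2)[1]$.
\item[(d)] If $x\in\Delta$ and $R_1=R_2=0$, then $R=0$, because $\theta_1$ and $\theta_2$ are invertible.
\end{enumerate}
Take $Y=S(y)$ with $x\leq y$. By (a), (b) and (c), $R$ is one-dimensional and lies in degree $\rho(y)-\rho(x)$. By Lemma \ref{ext}(2), $\PP$ is Gorenstein$^*$ with rank function $\rho$.

Now take $Y=P(z)$. By Lemma \ref{acyclic}, $R_i$ is concentrated in degree $d_i-\rho_i(x_i)$ and vanishes unless $\bar x_i\leq z_i$. If $x\in U$ or $z\in U$, then (a) and (c) show that $R$ is concentrated in degree $d-\rho(x)$. If $x,z\in\Delta$, then $\bar x_i\in U_i$ does not lie below $z_i$, and $R=0$ by (d). So all simple modules are perfect, and Lemma \ref{acyclic} completes the proof.
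\end{proof}

Let $\mathcal B_n$ be the Boolean lattice of rank $n$. We equip $\mathcal B_3$ with the half consisting of $\emptyset$ and the three singletons.

\begin{example}
The poset $\mathcal B_3\circ\mathcal B_3$ has $32$ elements and rank sizes $1,6,9,9,6,1$. Its elements of rank one, two and three are the vertices, edges and $4$-cycles of $K_{3,3}$. By Corollary \ref{small} it is the only pure atomic poset of global dimension at most five that is not Boolean.
\end{example}

\begin{theorem}\label{many}
For $k\geq3$ there are at least $2^{\frac12\binom{2k}{k}}/(2k)!$ isomorphism classes of two-sided pure atomic posets that have global dimension $2k+2$, have $2^{2k+2}$ elements and are not lattices.
\end{theorem}
\begin{proof}
Let $\Delta\subseteq\mathcal B_{2k}$ consist of all sets with fewer than $k$ elements, together with one set from each complementary pair of $k$-subsets. This gives $2^{\frac12\binom{2k}{k}}$ halves. By Proposition \ref{glue} and Theorem \ref{atomic}, each of the resulting posets $\PP_\Delta=\mathcal B_{2k}\circ\mathcal B_3$ is two-sided pure of global dimension $2k+2$. It has $2\cdot2^{2k-1}\cdot4$ elements.

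As $k\geq3$, the only non-adjacent pairs in the graph of $\PP_\Delta$ are the pairs among the three atoms of $\mathcal B_3$. The elements containing none of these three atoms form $\Delta$. So an isomorphism $\PP_\Delta\cong\PP_{\Delta'}$ induces a permutation of the other $2k$ atoms that maps $\Delta$ to $\Delta'$. This gives the bound. Finally, if a dichotomial sphere is a lattice, then meets are intersections, and the coatoms generate all subsets of $V$. This is not the case for $\PP_\Delta$.
\end{proof}

The halves themselves are also fractionally Calabi--Yau.

\begin{corollary}\label{halves}
Let $\Delta$ be a half of a dichotomial sphere $\PP$ of rank $d$ with acyclic intersections. Then the Serre functor of $D^b(K\Delta)$ satisfies $\nu_\Delta^3\cong[d-1]$. In particular, this holds for the face poset, including the empty face, of every Alexander self-dual simplicial complex on $d$ vertices.
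\end{corollary}
\begin{proof}
Identify $D^b(K\Delta)$ with the thick subcategory $\mathcal A_0$ of $D^b(K\PP)$ generated by the $S(x)$ with $x\in\Delta$. Let $\pi_0$ be the left adjoint of its inclusion, which is restriction to $\Delta$. Then $\nu_\Delta^{-1}=\pi_0\nu^{-1}$. Put $\mathcal A_i=\nu^i\mathcal A_0$ and $\pi_i=\nu^i\pi_0\nu^{-i}$. These depend only on $i$ modulo $3$.

By Lemma \ref{acyclic}, $\mathcal A_1$ is generated by the $P(z)$ with $z\notin\Delta$, so it is the kernel of $\pi_0$. Hence $\mathcal A_{i+1}$ is the kernel of $\pi_i$. Each $X\in\mathcal A_0$ thus lies in a triangle $Z\to X\to\pi_1X\to Z[1]$ with $Z\in\mathcal A_2$. It gives $\pi_2\pi_1X\cong Z[1]$ and $\pi_0Z\cong X$. Therefore
$$\nu_\Delta^{-3}X\cong\pi_0\pi_2\pi_1\nu^{-3}X\cong X[1-d],$$
and Theorem \ref{rognerud} applies.
\end{proof}

\section{Classification of two-sided pure posets with two atoms}

\begin{theorem}\label{twoatoms}
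A bounded poset $\PP$ with exactly two atoms is two-sided pure if and only if it is isomorphic to a product of two chains, to $\mathcal H_t$ for some $t\geq1$, or to $\mathcal E$. The global dimensions are $2$, $3$ and $4$ respectively.
\end{theorem}
\begin{proof}
Let $\PP$ be two-sided pure. By Corollary \ref{twosided} and Theorem \ref{known} we have $g(y)=\pdim I(y)$ for all $y$, and the bijection $\psi$ is defined.

\emph{Step 1: an embedding into a grid.} For $f\in\PP_1$ we have $I(f)=P(\hat0)/P(\psi f)$, so $\PP=\dn f\sqcup\up\psi f$. Hence $\psi$ maps $\PP_1$ isomorphically onto its image. An element with $g=1$ has a unique cover and $g$ is order-reversing, so $\up f$ is a chain. Dually $\dn\psi f$ is a chain, since $\idim P(\psi f)=1$. Thus $\PP_1$ is a disjoint union of chains.

If $x\not\leq y$, choose $f\geq y$ maximal in $\PP\setminus\up x$. Then $S(f)$ embeds into $I(\hat1)/P(x)$, so $f\in\PP_1$. Moreover $\psi f\leq x$ and $\psi f\not\leq y$. Therefore $x\mapsto\{f\in\PP_1\mid\psi f\leq x\}$ embeds $\PP$ into the lattice of order ideals of $\PP_1$, and the atoms correspond to the minimal elements of $\PP_1$. This lattice is thus a grid $\{0,\dots,p\}\times\{0,\dots,q\}$. The elements $\hat0$, $\hat1$, $f$ and $\psi f$ make up its whole boundary. Call the points of the grid outside $\PP$ \emph{holes}. If there are none, $\PP$ is a product of two chains. Assume from now on that there is a hole.

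\emph{Step 2: the holes form a strip.} For a grid point $x$ let $R(x)=K_{\PP\cap\up x}$. Since $x$ is the meet of two boundary points, $R(x)$ is projective if and only if $x\in\PP$. Put $\one=(1,1)$. For $y=(c,r)\in\PP$ with $c<p$ and $r<q$ there is an exact sequence
\begin{equation}\label{injres}
0\to R(y+\one)\to P(c+1,0)\oplus P(0,r+1)\to P(\hat0)\to I(y)\to0.
\end{equation}
For all other $y$ we have $\pdim I(y)\leq1$. So the order ideal $T=\{y\mid g(y)\geq3\}$ consists of the $y\in\PP$ for which $y+\one$ is a hole.

If $y\in T$ had two positive coordinates, then \eqref{injres} would give $\Ext^2(I(y),P(y))=\Hom(R(y+\one),P(y))\neq0$, contradicting purity. Hence, for some $i,j\geq0$,
$$T=\{(c,0)\mid c\leq i\}\cup\{(0,r)\mid r\leq j\},\qquad p\geq i+2,\quad q\geq j+2.$$
Dually, the $z\in\PP$ for which $z-\one$ is a hole form a non-empty filter contained in the boundary. So a maximal run of holes on a diagonal extends from boundary to boundary. It follows that the holes are exactly the interior points $(c,r)$ with $-j\leq c-r\leq i$. Since the filter contains $\hat1$, we also have $-j\leq p-q\leq i$.

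\emph{Step 3: the parameters.} For a hole $x=(c,r)$ put
$$\sigma x=(c',r')=\big(\min(r+i+1,p),\ \min(c+j+1,q)\big).$$
The minimal elements of $\PP\cap\up x$ are $(c',r)$ and $(c,r')$. This gives an exact sequence
\begin{equation}\label{holeres}
0\to R(\sigma x)\to P(c',r)\oplus P(c,r')\to R(x)\to0.
\end{equation}
For $y\in T$ it follows that $\psi y$ is the first of the points $\sigma(y+\one),\sigma^2(y+\one),\dots$ that lies in $\PP$. Put $t=i+j+1$. As $\psi$ is injective, the points $\sigma(c,1)=(i+2,\min(c+j+1,q))$ with $1\leq c\leq i+1$ are distinct. Together with $q\geq j+2$ this gives $q\geq t+1$. By symmetry $p\geq t+1$.

Suppose that $q\geq t+2$. If $p=i+2$, then $j=0$ and $q\leq p=t+1$, which is impossible. So $p\geq i+3$ and $x=(i+2,t+1)$ is a hole. The elements $a=(i+2,0)$ and $b=(i+1,t+1)$ of $\PP$ lie above $y=(i+1,0)\notin T$. The module $P(y)/(P(a)+P(b))$ has the non-projective second syzygy $R(x)$. But all its composition factors have projective dimension at most two, a contradiction. Hence $q=t+1$, and by symmetry $p=t+1$.

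If $i=0$ or $j=0$, then $\PP\cong\mathcal H_t$. Otherwise $\sigma(c,1)$ for $1\leq c\leq i$ and $\sigma(1,r)$ for $1\leq r\leq j$ are holes, and $\sigma$ maps all of them to $\hat1$. Injectivity of $\psi$ forces $i=j=1$, so $\PP\cong\mathcal E$.

\emph{Step 4: the converse.} Products of chains are two-sided pure by \cite[Corollary 5.5]{GKKM}. The posets $\mathcal H_t$ and $\mathcal E$ are self-dual via $(c,r)\mapsto(p-r,p-c)$, so it suffices to show that they are pure. Put $\gamma(y)=\pdim I(y)$. The sequences \eqref{injres} and \eqref{holeres} show that $\gamma(\hat1)=0$, that $\gamma=1$ on the other points with a coordinate equal to $p$, and that $\gamma=2$ on all remaining points, with the following exceptions:
\begin{itemize}
\item in $\mathcal H_t$ we have $\gamma(c,0)=3$ for $c<t$;
\item in $\mathcal E$ we have $\gamma(1,0)=\gamma(0,1)=3$ and $\gamma(0,0)=4$.
\end{itemize}
Thus $\gamma$ is order-reversing. We show that $S(y)$ is perfect of grade $\gamma(y)$. Then $\grade I(y)\geq\gamma(y)$, so $I(y)$ is perfect as well, and Theorem \ref{known}(2) and (4) give purity.

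The case $\gamma(y)\leq1$ is clear. Otherwise $y$ has exactly two covers $a_1,b_1$, one in its row and one in its column. Let $x_l$ be the join of $a_l$ and $b_l$ in the grid. As long as $x_l$ is a hole, let $a_{l+1},b_{l+1}$ be the minimal elements of $\PP\cap\up x_l$. The minimal projective resolution of $S(y)$ is then
$$0\to P(x_k)\to P(a_k)\oplus P(b_k)\to\dots\to P(a_1)\oplus P(b_1)\to P(y).$$
Each differential is a matrix of rank one with entries $\pm1$. In the grid we have $a_1\wedge b_1=y$ and $a_{l+1}\wedge b_{l+1}=x_l$. Applying $\Hom(-,P(w))$ for all $w$, we see that $S(y)$ is perfect of grade $k+1$ provided that
\begin{equation}\label{check}
\text{for $l<k$, every $w\in\PP$ with $w\leq x_l$ satisfies $w\leq a_l$ or $w\leq b_l$.}
\end{equation}

If $\gamma(y)=2$, then $k=1$. Indeed, in both posets either $x_1=y+\one\in\PP$, or one of the covers has a coordinate equal to $p$ and $x_1$ lies on the boundary. Up to symmetry the other cases are:
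$$\begin{array}{c|c|l|c}
&y&\{a_l,b_l\}&x_k\\\hline
\mathcal H_t&(c,0),\ c<t&\{(c+1,0),(c,c+1)\},&(t+1,c+2)\\
&&\{(t+1,c+1),(c+1,c+2)\}&\\
\mathcal E&(1,0)&\{(2,0),(1,3)\},\ \{(4,3),(2,4)\}&(4,4)\\
\mathcal E&(0,0)&\{(1,0),(0,1)\},\ \{(3,1),(1,3)\},&(4,4)\\
&&\{(4,3),(3,4)\}&
\end{array}$$
In each case $k+1=\gamma(y)$, and \eqref{check} follows directly from the definition of the poset.
\end{proof}

We close with a question suggested by Theorem \ref{many} and the example preceding it. A positive answer would imply that there are only finitely many pure atomic posets in each global dimension.

\begin{question}
Does every pure atomic poset of global dimension $d$ have exactly $2^d$ elements?
\end{question}

\end{document}
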